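\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ONE}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Xc}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Poisson lines and asymptotic directions]{A mixing vector field without asymptotic directions from Poisson lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bakhtin and Li: there is a smooth, stationary, polynomially mixing planar vector field with nonnegative components whose integral curves almost surely all lack an asymptotic direction. The field comes from a Poisson system of free particles on the line, by the rule ``follow the fastest particle nearby''.
\end{abstract}

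\maketitle

\section{Introduction and the main result}

A bounded smooth vector field $v=(v^1,v^2)$ on $\R^2$ has, for each $z\in\R^2$, exactly one integral curve $\gamma_z:[0,\infty)\to\R^2$ with
\begin{equation*}
\dot\gamma_z(t)=v(\gamma_z(t)),\qquad \gamma_z(0)=z.
\end{equation*}
When $v$ is random and stationary, the existence of $\lim_{t\to\infty}\gamma_z(t)/t$ is a law of large numbers for the flow. It is related to stochastic homogenization of Hamilton--Jacobi equations and to the directions of geodesics in first passage percolation.

Chaika and Krishnan \cite{CK} showed that this law can fail for ergodic fields of up and right arrows on $\mathbb Z^2$. Bakhtin and Li adapted that example to obtain a weakly mixing smooth field \cite{BLweak}. They then found a strongly mixing one \cite{BL}, and analyzed it by a method from Ziliotto's counterexample to nonconvex homogenization \cite{Z}. For random walks in dynamic environments, Blondel, Hil\'ario and Teixeira \cite[Section~9]{BHT} gave a related counterexample, made of tilted Poisson rectangles on a sequence of scales.

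This note gives a simpler proof of the main theorem of \cite{BL}.

\begin{theorem}\label{th:main}
There exists a stationary, strongly mixing, smooth random vector field $v$ on $\R^2$ for which, almost surely, the following hold simultaneously for all $z\in\R^2$:
\begin{gather}
v^1(z),\,v^2(z)\ge0,\qquad v^1(z)+v^2(z)=1,\label{eq:up-right}\\
\lim_{t\to\infty}|\gamma_z(t)|=\infty,\label{eq:escape}\\
\liminf_{t\to\infty}\frac{\gamma_z^2(t)}{\gamma_z^1(t)}=0,\qquad
\limsup_{t\to\infty}\frac{\gamma_z^2(t)}{\gamma_z^1(t)}=\infty.\label{eq:no-direction}
\end{gather}
\end{theorem}

Lemma~\ref{lem:mixing} shows that our field is polynomially mixing of order $1$, which is the highest order obtained in \cite{BL}.

As in \cite{BL}, integral curves are steered by thin random channels, and the strongest channel prevails where several overlap. The channels of \cite{BL} are parallel to the axes, and have heavy-tailed lengths tuned to their strengths. Ours are whole lines with random directions, and the closer a line is in direction to an axis, the stronger it is. With this choice, each probability in the proof comes down to the area of a parallelogram. We use only basic properties of Poisson processes, Kolmogorov's zero--one law, and uniqueness for ODEs.

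Section~\ref{sec:construction} defines the field and proves mixing, and Section~\ref{sec:curves} completes the proof. Section~\ref{sec:discussion} compares the argument with those of \cite{BL} and \cite{Z}.

\section{Construction and strong mixing}\label{sec:construction}

We treat the diagonal direction as time, using the coordinates
\[
(t,x)=Jz:=(z^1+z^2,\ z^1-z^2).
\]
We write $|\cdot|_1$ for the $\ell^1$ norm, so that $|Jz|_1=2\max(|z^1|,|z^2|)\ge|z|_1$.

Let $\omega$ be a Poisson point process with Lebesgue intensity on $\Xc=\R\times(-1,1)$. We think of $(a,s)\in\omega$ as a particle with velocity $s$ and speed $|s|$, located at $a+st$ at time $t\in\R$. After discarding a null set, we may assume that all speeds are distinct and that each bounded subset of $\Xc$ contains finitely many particles.

For $p=(t,x)$ and $R\ge0$, the particles within distance $R$ of $x$ at time $t$ are those in the bounded set
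\[
\Lambda_R(p)=\{(a,s)\in\Xc:\ |a+st-x|\le R\}.
\]
Since $|s|<1$, the triangle inequality gives
\begin{equation}\label{eq:nest}
\Lambda_R(q)\subset\Lambda_{R+r}(p)\qquad\text{whenever }|p-q|_1\le r.
\end{equation}

Define $\tilde b(p)$ to be \emph{the velocity of the fastest particle in $\Lambda_1(p)$}, that is, of the one with the largest $|s|$. Put $\tilde b(p)=0$ if $\Lambda_1(p)$ contains no particle. This is a measurable function of $(\omega,p)$. Fix a smooth probability density $\rho(t,x)$, even in $x$ and supported in $\{|p|_1\le1\}$, and set
\begin{equation}\label{eq:def}
b=\rho*\tilde b,\qquad v(z)=\Big(\frac{1+b(Jz)}2,\ \frac{1-b(Jz)}2\Big).
\end{equation}
As $|\tilde b|\le1$, the function $b$ is smooth, each of its derivatives is bounded, and $|b|\le1$. Hence $v$ is smooth and satisfies \eqref{eq:up-right}.

For any $(t_0,x_0)$, the shear $(a,s)\mapsto(a+st_0-x_0,s)$ preserves area, and therefore the law of $\omega$. Applying it to $\omega$ replaces $b(t,x)$ by $b(t+t_0,x+x_0)$. Thus $b$ and $v$ are stationary.

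\begin{lemma}\label{lem:local}
The value $b(p)$ depends only on $\omega\cap\Lambda_2(p)$. If the fastest particle $(a,s)$ in $\Lambda_2(p)$ passes through $p$, that is, belongs to $\Lambda_0(p)$, then $b(p)=s$.
\end{lemma}

\begin{proof}
The value $b(p)$ is an average of $\tilde b(q)$ over $|q-p|_1\le1$. For such $q$ we have $\Lambda_0(p)\subset\Lambda_1(q)\subset\Lambda_2(p)$ by \eqref{eq:nest}. Both claims follow.
\end{proof}

Strong mixing means that $\Pp(A\cap\theta^zB)\to\Pp(A)\Pp(B)$ as $|z|_1\to\infty$ for all events $A,B$ determined by $v$, where $\theta^z$ is translation by $z$. The mixing is \emph{polynomial of order $r$} if the error is $O(|z|_1^{-r})$ whenever $A$ and $B$ are determined by $v$ on some square $L_N=[-N,N]^2$. These local events form an algebra generating $\sigma(v)$, so they approximate every event of $\sigma(v)$ in probability. By stationarity, polynomial mixing of any positive order therefore implies strong mixing.

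\begin{lemma}\label{lem:mixing}
The field $v$ is polynomially mixing of order $1$. More precisely, let $N>0$, $R=2N+2$ and $|z|_1\ge4R$. If $A$ is determined by $v$ on $L_N$, and $B$ by $v$ on $z+L_N$, then
\[
|\Pp(A\cap B)-\Pp(A)\Pp(B)|\le 16R^2/|z|_1 .
\]
\end{lemma}

\begin{proof}
Let $p=(t,x)=Jz$. By Lemma~\ref{lem:local} and \eqref{eq:nest}, $A$ depends only on $\omega\cap\Lambda_R(0)$, and $B$ only on $\omega\cap\Lambda_R(p)$. Put
\[
\Delta=\Lambda_R(0)\cap\Lambda_R(p)=\{(a,s)\in\Xc:\ |a|\le R,\ |a+st-x|\le R\},
\]
and let $A'$ be the event that $A$ occurs for the configuration $\omega\setminus\Delta$. Then $A'$ is independent of $B$, and $\ONE_A=\ONE_{A'}$ unless $\Delta$ contains a particle. Hence
\begin{align*}
|\Pp(A\cap B)-\Pp(A)\Pp(B)|&=\big|\E\big[(\ONE_A-\ONE_{A'})(\ONE_B-\Pp(B))\big]\big|\\
&\le\Pp(\omega\cap\Delta\ne\varnothing)\le\operatorname{area}(\Delta).
\end{align*}
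If $\Delta\neq\varnothing$, then $|x|\le|t|+2R$. This gives $|z|_1\le|p|_1\le2|t|+2R$, and so $|t|\ge|z|_1/4$. For each $a\in[-R,R]$, the $s$ with $(a,s)\in\Delta$ lie in an interval of length $2R/|t|$. Therefore $\operatorname{area}(\Delta)\le4R^2/|t|\le16R^2/|z|_1$.
\end{proof}

\section{Long-term behavior of integral curves}\label{sec:curves}

A particle that meets no faster one traces an integral curve, which other integral curves cannot cross. The following events supply such barriers. For integers $K,n\ge1$, let
\begin{align*}
S_n&=[-2n,-n]\times(1-\tfrac1n,\,1),\\
W_{K,n}&=[-6Kn,6Kn]\times\{s:\ 1-\tfrac1n<|s|<1\}.
\end{align*}
Then $S_n\subset W_{K,n}$, and the areas of these sets are $1$ and $24K$ for every $n$. Let $E_{K,n}$ be the event that $S_n$ contains exactly one particle and $W_{K,n}\setminus S_n$ contains none.

\begin{lemma}\label{lem:io}
Almost surely, for every $K$, the event $E_{K,n}$ occurs for infinitely many~$n$.
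\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}, given Lemma~\ref{lem:io}]
Smoothness, stationarity, mixing and \eqref{eq:up-right} were proved in Section~\ref{sec:construction}. By \eqref{eq:up-right}, $\gamma_z^1(t)+\gamma_z^2(t)=z^1+z^2+t$, which gives \eqref{eq:escape}.

To prove \eqref{eq:no-direction}, fix $\omega$ such that both $\omega$ and $-\omega=\{(-a,-s):(a,s)\in\omega\}$ satisfy the conclusion of Lemma~\ref{lem:io}. Almost every $\omega$ qualifies, since the two have the same law. Take any $z\in\R^2$ and write $Jz=(t_0,x_0)$. By \eqref{eq:def}, we have $J\gamma_z(t-t_0)=(t,X(t))$ for $t\ge t_0$, where $X(t_0)=x_0$ and
\begin{equation}\label{eq:scalar}
\dot X(t)=b(t,X(t)).
\end{equation}

Fix $K$, and take any $n\ge|t_0|+|x_0|$ for which $E_{K,n}$ occurs. Let $(a,s)$ be the particle in $S_n$, and put $Y(t)=a+st$. If $|t|\le Kn$, then any other particle $(a',s')$ in $\Lambda_2(t,Y(t))$ satisfies
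\[
|a'|\le|a|+2|t|+2\le6Kn.
\]
It lies outside $W_{K,n}$, so $|s'|\le1-1/n<s$. Lemma~\ref{lem:local} now gives $b(t,Y(t))=s$. In other words, $Y$ solves \eqref{eq:scalar} on the interval $[-Kn,Kn]$, which contains $t_0$.

We have $Y(t_0)\le-n+|t_0|\le x_0$, and solutions of \eqref{eq:scalar} cannot cross because $b$ is Lipschitz. Therefore
\[
\frac{X(Kn)}{Kn}\ge\frac{Y(Kn)}{Kn}\ge1-\frac1n-\frac2K.
\]
Let $n\to\infty$ along the indices for which $E_{K,n}$ occurs, and then let $K\to\infty$. Since $|\dot X|\le1$, we get the first of the identities
\begin{equation}\label{eq:speeds}
\limsup_{t\to\infty}\frac{X(t)}t=1,\qquad\liminf_{t\to\infty}\frac{X(t)}t=-1.
\end{equation}
Replacing $\omega$ by $-\omega$ turns $b(t,x)$ into $-b(t,-x)$, and $-X$ solves the resulting equation. The same argument thus gives the second identity.

The coordinates of $\gamma_z(t-t_0)$ are $(t+X(t))/2$ and $(t-X(t))/2$. Both are nondecreasing, and unbounded by \eqref{eq:speeds}, so both are eventually positive. For large $t$,
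\[
\frac{\gamma_z^2(t-t_0)}{\gamma_z^1(t-t_0)}=\frac{1-X(t)/t}{1+X(t)/t}>0,
\]
and \eqref{eq:no-direction} follows from \eqref{eq:speeds}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:io}]
Fix $K$. For every $n$,
\[
\Pp(E_{K,n})=e^{-1}\cdot e^{-(24K-1)}=e^{-24K},
\]
so $\Pp(\limsup_nE_{K,n})\ge e^{-24K}>0$. The restrictions $\omega_m$ of $\omega$ to the disjoint sets $\{1-\frac1m<|s|\le1-\frac1{m+1}\}$, $m\ge1$, are independent, and $E_{K,n}$ depends only on $(\omega_m)_{m\ge n}$. Thus $\limsup_nE_{K,n}$ is a tail event, and it has probability $1$ by Kolmogorov's zero--one law. Intersecting over $K$ completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

Several ideas above come from earlier work. From \cite{BL} we take the mollified field of competing Poisson channels, the use of a channel as a barrier, and the reduction of mixing to the Poisson points that influence two distant squares. The strategy of finding an unbroken channel at every scale, with probability bounded below, is due to Ziliotto \cite{Z}. Tilted channels in space-time appear in \cite{BHT}. Our particle system is the classical ideal gas, whose trajectories form a Poisson line process. It is well known that a stationary Poisson line process is mixing when its directional distribution has no atoms; see \cite[Theorem~7.1.4]{HS}. The proof does not rely on any result of these works.

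The simplification comes from using that source of mixing. In \cite{BL} and \cite{Z}, channels must end, since otherwise correlations would persist along the axes. Their lengths must be small enough for mixing and large enough for trapping. In \cite{BL}, this leads to integral estimates for local finiteness and mixing, asymptotics for the numbers of channels that cross or meet a box, and an integration against the conditional density of the strongest crossing channel. Ergodicity is then used to pass from one starting point to all of them.

With random directions, a line through one square is unlikely to meet a given distant square, so the channels need not end. The single parameter $s$ serves as both direction and strength. The sets defining $E_{K,n}$ have width proportional to $n$ and height proportional to $1/n$, so $\Pp(E_{K,n})$ is explicit and does not depend on $n$. Finally, the barriers start farther and farther to the left, so the same events serve all starting points at once.

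We do not address the question, raised in \cite{BL}, of which stronger mixing conditions force an asymptotic direction to exist.

\end{document}
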